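\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf Strong Feller property for Navier-Stokes equations driven by space-time white noise: a proof by moving the initial value}
\author{Claude}
\date{Autonomous unpublished manuscript}
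\maketitle

\noindent{\bf Abstract}

We give a short proof of the theorem of R.~Zhu and X.~Zhu that the two and three dimensional Navier-Stokes (N-S) equations driven by space-time white noise generate strong Feller semigroups. We mollify the noise, slide the initial value along a segment as time runs, and remove the resulting force by Girsanov's theorem. The only input on the singular equation is its local well-posedness theory, and no model is ever shifted. The proof shows that the transition probabilities are uniformly continuous in total variation on bounded sets. In two dimensions, global existence follows for every initial value in $\cC^\eta$, $\eta\in(-1,0)$.

\vspace{1mm}
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 35Q30}

\noindent{\footnotesize{\bf Keywords}: stochastic Navier-Stokes equation, space-time white noise, strong Feller property, coupling}

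\section{Introduction}

The subject of this paper is the incompressible Navier-Stokes equation on the torus $\T^d=\R^d/\mathbb{Z}^d$, $d=2,3$, forced by an $\R^d$-valued space-time white noise $\xi$. After the pressure is eliminated by the Leray projection $P$, the velocity $u$ satisfies
\begin{equation}\label{NS}
\partial_tu=\Delta u+PN(u)+P\xi,\qquad u(0)=Pa,\qquad N(u):=-\tfrac12\dv(u\otimes u).
\end{equation}
The viscosity and the factor $\frac12$ are normalised as in \cite{ZZ15}. Their values play no role.

The solution is only a distribution, so $N(u)$ has no classical meaning. For $d=2$, Da Prato and Debussche \cite{DD02} defined it by a Wick product. They obtained global solutions for almost every initial value with respect to a Gaussian invariant measure. For $d=3$, Zhu and Zhu \cite{ZZ15} constructed local solutions, both with regularity structures \cite{Hai14} and with paracontrolled distributions \cite{GIP15}. In either dimension one gets a Markov semigroup by sending exploded solutions to a cemetery point.

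Several methods give the strong Feller property for singular equations. Tsatsoulis and Weber \cite{TW18} treated the $P(\Phi)_2$ model by a localised Bismut-Elworthy-Li formula for approximating equations. Bailleul \cite{Bai23} treated the $\Phi^4_3$ model by a feedback coupling which uses the damping in that equation. Hairer and Mattingly \cite{HM18} proved a general criterion which allows explosion. It requires a continuous action of Cameron-Martin shifts on the space of models, and it finds a compensating shift by solving a differential equation in the space of shifts.

For \eqref{NS} the strong Feller property is due to Zhu and Zhu \cite{ZZ17}, who verified this criterion. Most of their work goes into the shift action, for which they enlarge the regularity structure and prove an extension theorem covering the Leray projection. Hairer and Zhao \cite{HZ25} use the same criterion for a variant of the two dimensional equation.

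Our proof needs neither the criterion nor the shift action. Let $u^\eps_s(a)$ be the classical solution with mollified noise $\rho_\eps*\xi$, and let $(a_s)_{0\le s\le T}$ be a path from $a$ to $b$. The process $u^\eps_s(a_s)$ starts like $u^\eps(a)$ and ends at $u_T^\eps(b)$. By the chain rule it solves the mollified equation with the additional force
\[
h_s=Du^\eps_s(a_s)\,\dot a_s .
\]
This force is explicit and adapted. For small $T$, the contraction estimate of the local theory bounds it by $C\|a-b\|$ with high probability, uniformly in $\eps$. Shifting $\xi$ by $h$ produces the force $\rho_\eps*h$ instead of $h$, but the same estimate shows that the resulting error vanishes as $\eps\to0$. Girsanov's theorem then finishes the proof.

The coupling $s\mapsto u_s(a_s)$ is not new. Coulibaly-Pasquier \cite[Section 1]{Cou12} used it, building on \cite{ACT11}, to prove Harnack inequalities for diffusions on manifolds. Its infinitesimal version is the control behind the Bismut-Elworthy-Li formula \cite{EL94}. The use of Girsanov's theorem on a short time interval to cope with explosion is taken from \cite{HM18}. Inexact couplings with a Girsanov cost appear in \cite{HMS11,KS20}, and a shift of the noise is treated as a force in \cite{Bai23}. What we add is that running this coupling at fixed $\eps$, and accepting its error, reduces the theorem to the estimate by which the solution was constructed.

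Section 2 states the results of \cite{ZZ15} that we use and deduces a uniform estimate for the mollified equation. Section 3 proves the strong Feller property for $d=3$. Section 4 treats $d=2$, including global existence. Three standard facts are recalled in the Appendix.

\section{N-S equation with mollified noise}

\subsection{Preliminary on the mollified equation}

Let $\|\cdot\|_\beta$ be the norm of $B^\beta_{\infty,\infty}(\T^d)$, and let $\cC^\beta$ be the closure of the smooth fields in this norm. Fix $\eta\in(-1,0)$ and $\gamma\in(0,1)$. The state space is $\bar U=U\cup\{\dagger\}$, where $U=\cC^\eta(\T^d;\R^d)$ and the cemetery $\dagger$ is an isolated point. We metrise it by $\|a-b\|_\eta\wedge1$ on $U$, with $\dagger$ at distance one from every other point. On constant fields $P$ may be either the identity or zero. The choice matters only in Theorem \ref{2d}(ii).

For an initial value $a$ and a force $h$ we write
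\[
(Sa)_t=e^{t\Delta}Pa,\qquad (Ih)_t=\int_0^te^{(t-s)\Delta}Ph_s\,ds .
\]
Let $[f]_{\beta,J}$ be the $\beta$-H\"older seminorm of $f$ on $J\times\T^d$ for the distance $|t-s|^{1/2}+|x-y|$. We use the Banach spaces $\cX_T$ and $\cE$ of continuous vector fields, on $(0,T]\times\T^d$ and $(0,1]\times\T^d$ respectively, with norms
\[
\|u\|_{\cX_T}=\sup_{0<t\le T}t^{-\eta/2}\|u_t\|_{L^\infty},\qquad
\|f\|_{\cE}=\|f\|_{\cX_1}+\sup_{0<t\le1}t^{(\gamma-\eta)/2}[f]_{\gamma,[t,1]} .
\]

The noise $\xi$ is defined on $\R\times\T^d$, and $\mathcal F_t$ is generated by its restriction to times up to $t$. Let $\rho$ be smooth, compactly supported, symmetric in space and of integral one. Put
\[
\rho_\eps(t,x)=\eps^{-d-2}\rho(t/\eps^2,x/\eps),\qquad \xi_\eps=\rho_\eps*\xi,\qquad \xi_0=\xi .
\]
Translating $\rho$ in time does not change the law of $\xi_\eps$. We therefore take $\rho$ supported in $\{t>0\}$, so that $\xi_\eps$ is adapted.

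For $\eps\in(0,1]$ and a free term $f\in\cE$, consider the classical equation
\begin{equation}\label{mild}
u=f+I\big(N(u)+\xi_\eps\big).
\end{equation}
The second bound in \eqref{heat}, with $\beta=-1$, gives
\[
\|I\dv(u\otimes v)\|_{\cX_T}\lesssim T^{(1+\eta)/2}\|u\|_{\cX_T}\|v\|_{\cX_T}.
\]
Hence for every distribution $\xi$, Picard iteration yields a unique maximal solution $\Phi^\eps(f,\xi)$ of \eqref{mild}. We set it equal to $\dagger$ from its explosion time on. It is jointly measurable, and $\Phi^\eps_t(f,\xi)$ depends only on $f$ and $\xi_\eps$ up to time $t$. The mollified version of \eqref{NS} is solved by $u^\eps(a,\xi):=\Phi^\eps(Sa,\xi)$. Since the noise is additive,
\begin{equation}\label{shift}
u^\eps(a,\xi+h)=\Phi^\eps\big(Sa+I(\rho_\eps*h),\,\xi\big)
\end{equation}
for every $h$ as in the following lemma.

\begin{lemma}\label{free}
There is $c\ge1$ such that, for all $a\in U$, all $\eps\in(0,1]$ and all bounded measurable $h$ vanishing outside $[0,1]\times\T^d$,
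\begin{gather*}
\|Sa\|_{\cE}\le c\|a\|_\eta,\qquad \|Ih\|_{\cE}+\|I(\rho_\eps*h)\|_{\cE}\le c\|h\|_{L^\infty},\\
\|I(\rho_\eps*h)-Ih\|_{\cE}\le c\,\eps^{1-\gamma}\|h\|_{L^\infty}.
\end{gather*}
\end{lemma}

\begin{proof}
The bound on $Sa$ follows directly from \eqref{heat}. Let $\|h\|_{L^\infty}\le1$, and extend $g=Ih$ by zero to negative times. We have $\|Ph_s\|_{-1/2}\lesssim\|Ph_s\|_0\lesssim1$. So \eqref{heat} gives $\|g_t\|_{3/2}\lesssim1$ and, for $0\le s\le t\le1$,
\[
\|g_t-g_s\|_{L^\infty}\le\|(e^{(t-s)\Delta}-1)g_s\|_{L^\infty}+\int_s^t\|e^{(t-r)\Delta}Ph_r\|_{L^\infty}dr\lesssim(t-s)^{3/4}.
\]
Thus on $(-\infty,1]\times\T^d$ the function $g$ is bounded and $[g]_1\lesssim1$. Since $\rho$ is supported at positive times, $I(\rho_\eps*h)=\rho_\eps*g$ there. The difference $q=\rho_\eps*g-g$ satisfies $\|q\|_{L^\infty}\lesssim\eps$ and $[q]_1\lesssim1$. Therefore
\[
[q]_\gamma\le(2\|q\|_{L^\infty})^{1-\gamma}[q]_1^\gamma\lesssim\eps^{1-\gamma}.
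\]
The weights in $\|\cdot\|_\cE$ are at most one, so the remaining bounds follow.
\end{proof}

\subsection{Uniform estimate on $\T^3$}

Let $d=3$, $\alpha\in(-\frac{13}5,-\frac52)$ and $\eta\in(-1,\alpha+2]$. This is the range of \cite{ZZ15,ZZ17}, and it covers every $\eta\in(-1,-\frac12)$. The auxiliary exponent $\gamma$ does not affect the solution, and we choose it with
\[
-\alpha-2<\gamma<\min\{4\alpha+11,\ 2\eta-\alpha\}.
\]
In particular $\gamma<1$, so $\one$ is the only monomial of degree below $\gamma$.

We need little of the regularity structure of \cite{ZZ15}. Let $\tau_1$ be the vector of symbols representing the stochastic convolution. For vectors of symbols $\sigma,\tau$ put
\[
[\sigma,\tau]^i=-\tfrac14\sum_{j,k}\mathcal I^{ik}_j(\sigma^k\tau^j+\tau^k\sigma^j),\qquad \tau_2=[\tau_1,\tau_1],\qquad\tau_3=2[\tau_1,\tau_2].
\]
Here $\mathcal I^{ik}_j$ represents the heat kernel composed with $P^{ik}\partial_j$. It raises degrees by one and annihilates polynomials. The degrees of $\tau_1,\tau_2,\tau_3$ are $\alpha+2$, $2\alpha+5$ and $3\alpha+8$. The following four statements make up the local theory of \cite{ZZ15}. They are all that we quote about the three dimensional equation.

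\medskip
\noindent{\bf (R1) Models} \cite[Section 2, Theorem 2.17]{ZZ15}. The renormalised models $Z_\eps$ built from $\xi_\eps$ converge in probability to a model $Z_0$. On symbols of nonpositive degree, $Z_\eps$ agrees with the canonical multiplicative model of $\xi_\eps$, except that constants are subtracted from the entries of $\tau_1\otimes\tau_1$, $\tau_2\otimes\tau_2$ and $\tau_1\otimes\tau_3$.

\medskip
\noindent{\bf (R2) Spaces} \cite[Definition 2.4, Theorem 2.5]{ZZ15}. For $\eps\ge0$ and $T\le1$, let $\cD_T$ be the Banach space of vector valued modelled distributions of class $\cD^{\gamma,\eta}$ over $Z_\eps$ on $(0,T]\times\T^3$, with values in the solution sector. Let $\cR$ be the reconstruction operator. If $\varphi$ is the coefficient of $\one$ in $V\in\cD_T$ and $f\in\cE$, then by the definition of the norm
\begin{equation}\label{norms}
\|\varphi\|_{\cX_T}\le\|V\|_{\cD_T},\qquad\|f\one\|_{\cD_T}\le2\|f\|_\cE .
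\end{equation}

\medskip
\noindent{\bf (R3) The fixed point problem} \cite[Theorems 2.6, 2.7, Lemma 2.12, Proposition 2.13]{ZZ15}. Equation \eqref{NS} is lifted to
\begin{equation}\label{abstract}
V=\cB(V,V)+L+f\one
\end{equation}
with $f=Sa$. The element $L\in\cD_T$ and the symmetric bilinear map $\cB$ on $\cD_T$ do not depend on $f$. After terms of degree at least $\gamma$ are discarded, $L-\tau_1$ and $\cB(V,W)-[V,W]$ are multiples of $\one$. Moreover
\begin{equation}\label{recon}
\cR L=I\xi_\eps,\qquad \cR\cB(V,V)=-\tfrac12I\dv\cR(V\otimes V),
\end{equation}
and for some $\theta>0$ and all $T\le1$,
\begin{equation}\label{bilinear}
\|L\|_{\cD_T}\le K_\eps,\qquad\|\cB(V,W)\|_{\cD_T}\le K_\eps T^\theta\|V\|_{\cD_T}\|W\|_{\cD_T}.
\end{equation}
The second bound is the contraction estimate in the proof of \cite[Proposition 2.13]{ZZ15}, written in polarised form. The constant $K_\eps$ is controlled by norms of the model, the noise and the stochastic convolution, all of which converge in probability. Hence $K_0<\infty$ almost surely, and $K_\eps$ is bounded in probability as $\eps\to0$.

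\medskip
\noindent{\bf (R4) The solution} \cite[Theorem 1.1]{ZZ15}. The solution $u(a)$ of \eqref{NS} is the reconstruction of the maximal solution of \eqref{abstract} with $\eps=0$ and $f=Sa$. Let $\zeta_a$ be its explosion time. For each $t\in(0,1]$, $u^\eps_t(a,\xi)\to u_t(a)$ in $\bar U$, in probability on the event $\{t<\zeta_a\}$.

\medskip
Set $u_t(a)=\dagger$ for $t\ge\zeta_a$, and $u_t(\dagger)=\dagger$. The Markov semigroup studied in \cite{ZZ17} is
\[
P_t\Psi(a)=\E\Psi(u_t(a)),
\]
acting on bounded measurable functions on $\bar U$.

Running the contraction argument with a general free term $f$ gives the estimate we need.

\begin{proposition}\label{uniform}
Let $r,\delta>0$. The following hold for every sufficiently small $T>0$.

(i) For every sufficiently small $\eps>0$ there is an event $A_\eps$ with $\Prob(A_\eps^c)\le\delta$, on which $f\mapsto\Phi^\eps(f,\xi)$ is a $C^1$ map from $\{\|f\|_\cE<r\}$ to $\cX_T$ whose derivative has norm at most $4$.

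(ii) If $\|Sa\|_\cE<r$ and $\Psi:\bar U\to[-1,1]$ is continuous, then
\[
\limsup_{\eps\to0}\big|\E\Psi(u^\eps_T(a,\xi))-P_T\Psi(a)\big|\le2\delta .
\]
\end{proposition}

\begin{proof}
Choose $R$ such that $A_\eps=\{K_\eps<R\}$ has probability at least $1-\delta$ for $\eps=0$ and for all small $\eps>0$. Put $M=R+2r$, and let $T\le\frac12$ satisfy $8MR(2T)^\theta\le1$. We work on $A_\eps$ with $\|f\|_\cE<r$.

By \eqref{norms} and \eqref{bilinear}, the right side of \eqref{abstract} maps the closed ball of radius $2M$ in $\cD_{2T}$ into the ball of radius $\frac32M$. Its derivative $2\cB(V,\cdot)$ has norm at most $\frac12$ there. So it has a unique fixed point $V(f)$ in that ball. By the implicit function theorem, $V$ is $C^1$ in $f$, and
\begin{equation}\label{DV}
\|DV(f)g\|_{\cD_{2T}}=\big\|(1-2\cB(V,\cdot))^{-1}(g\one)\big\|_{\cD_{2T}}\le4\|g\|_\cE .
\end{equation}
Taking $\eps=0$ and $f=Sa$, we see that $\zeta_a>T$ on $A_0$. Together with (R4), this proves (ii).

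For (i), let $\eps>0$. We check that $\cR V$ solves \eqref{mild}, by the same computation as for $f=Sa$ in \cite{ZZ15}. Let $\varphi$ be the coefficient of $\one$ in $V$. By (R3), $V=\tau_1+[V,V]+\varphi\one$ in degrees below $\gamma$. Solving this degree by degree gives
\[
V=\tau_1+\tau_2+\varphi\one+\tau_3+2[\tau_1,\varphi\one],
\]
since all further terms have degree at least $4\alpha+11>\gamma$. The model $Z_\eps$ consists of continuous functions. Hence $\cR$ evaluates each local expansion at its base point \cite[Remark 3.15]{Hai14}, and symbols of positive degree do not contribute. It follows that
\begin{equation}\label{RV}
\cR V=g_\eps+\varphi,
\end{equation}
where $g_\eps$, the realisation of $\tau_1+\tau_2$, is smooth and independent of $f$.

The renormalised symbols in (R1) enter $V\otimes V$ only through
\[
\tau_1\otimes\tau_1+\tau_2\otimes\tau_2+\tau_1\otimes\tau_3+\tau_3\otimes\tau_1,
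\]
and so have constant coefficients. Thus $\cR(V\otimes V)-\cR V\otimes\cR V$ is a constant matrix, whose divergence is zero. By \eqref{recon}, $\cR V$ solves \eqref{mild}, so it equals $\Phi^\eps(f,\xi)$ on $(0,T]$. Now (i) follows from \eqref{RV}, \eqref{DV} and the first bound in \eqref{norms}.
\end{proof}

\section{Strong Feller Property}

We keep the setting of Section 2.2. The proof below uses it only through Proposition \ref{uniform}.

\begin{theorem}\label{main}
For all $t,m,\delta>0$ there is $C<\infty$ such that
\[
|P_t\Psi(a)-P_t\Psi(b)|\le6\delta+C\|a-b\|_\eta
\]
for all measurable $\Psi:\bar U\to[-1,1]$ and all $a,b\in U$ with $\|a\|_\eta,\|b\|_\eta\le m$. In particular, for every $t>0$ the operator $P_t$ maps bounded measurable functions on $\bar U$ to continuous functions.
\end{theorem}

\begin{proof}
The second assertion follows from the first, because $\delta$ is arbitrary and $\dagger$ is isolated. Apply Proposition \ref{uniform} with $r=c(m+2)$, where $c$ is the constant of Lemma \ref{free}, and fix a sufficiently small $T<t\wedge1$. Put
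\[
\ell=4c\,(T/2)^{\eta/2-1}\|a-b\|_\eta .
\]
Since $P_t\Psi=P_T(P_{t-T}\Psi)$, it suffices to prove
\begin{equation}\label{goal}
|P_T\Psi(a)-P_T\Psi(b)|\le6\delta+2\ell
\end{equation}
for all measurable $\Psi:\bar U\to[-1,1]$. We may assume $\ell\le1$, as \eqref{goal} is trivial otherwise. We may also assume that $\Psi$ is Lipschitz. Indeed, on a metric space every measurable $[-1,1]$-valued function is a limit of Lipschitz ones with the same bound, in $L^1$ of any given finite Borel measure. We apply this to the sum of the laws of $u_T(a)$ and $u_T(b)$.

\medskip
\noindent\emph{Step 1: the force.} Fix a small $\eps>0$ and set
\[
w(s,\lambda)=u^\eps_s\big(a+\lambda(b-a),\xi\big),\qquad\lambda_s=(2s/T-1)^+ .
\]
For $s\in(T/2,T)$ define
\[
h_s=\frac2T\lim_{n\to\infty}n\big(w(s,\lambda_s+1/n)-w(s,\lambda_s)\big),
\]
provided that the terms are defined for large $n$, the limit exists in $C(\T^d;\R^d)$, and the result has supremum norm at most $\ell$. In all other cases, and at all other times, put $h_s=0$. Then $h$ is progressively measurable, and $\|h\|_{L^2}\le\|h\|_{L^\infty}\le\ell$ on the whole probability space.

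For $\lambda\in[0,1]$ we have $\|S(a+\lambda(b-a))\|_\cE\le cm<r$. So on $A_\eps$, Proposition \ref{uniform}(i) shows that $\lambda\mapsto w(\cdot,\lambda)$ is a $C^1$ map into $\cX_T$, with
\[
\|\partial_\lambda w(s,\lambda)\|_{L^\infty}\le4c\,s^{\eta/2}\|a-b\|_\eta .
\]
By the choice of $\ell$, the provisos above therefore hold on $A_\eps$. On this event $h_s=\dot\lambda_s\,\partial_\lambda w(s,\lambda_s)$ for all $s\in(0,T)$, $s\ne T/2$.

\medskip
\noindent\emph{Step 2: the coupling.} We work on $A_\eps$. The fields $w$ and $\partial_\lambda w$ are continuous in $(s,\lambda)\in(0,T]\times[0,1]$, with values in $C(\T^d;\R^d)$. Also
\[
\partial_sw=\Delta w+P\big(N(w)+\xi_\eps\big)
\]
holds for each Fourier mode. Hence each Fourier coefficient of $w$ is $C^1$ in $(s,\lambda)$. We have $Ph=h$, since $Pw=w$. By the chain rule, applied mode by mode, $v_s:=w(s,\lambda_s)$ satisfies
\[
\partial_sv=\Delta v+P\big(N(v)+\xi_\eps+h\big),\qquad s\in(0,T),\ s\neq T/2 .
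\]
Moreover $v\in\cX_T$, and $v=u^\eps(a,\xi)$ on $(0,T/2]$. So $v$ solves \eqref{mild} with $f=Sa+Ih$. Since $\lambda_T=1$, uniqueness gives
\[
u^\eps_T(b,\xi)=\Phi^\eps_T(Sa+Ih,\xi).
\]
We compare this with \eqref{shift}. By Lemma \ref{free}, the free terms $Sa+Ih$ and $Sa+I(\rho_\eps*h)$ have norm at most $c(m+1)<r$, and their difference has norm at most $c\eps^{1-\gamma}$. Proposition \ref{uniform}(i) shows that $u^\eps(a,\xi+h)$ has not exploded by time $T$, and that
\begin{equation}\label{close}
\|u^\eps_T(a,\xi+h)-u^\eps_T(b,\xi)\|_{L^\infty}\le4c\,T^{\eta/2}\eps^{1-\gamma}\qquad\text{on }A_\eps .
\end{equation}

\medskip
\noindent\emph{Step 3: removing the force.} Since $\|\cdot\|_\eta\lesssim\|\cdot\|_{L^\infty}$ and $\Psi$ is Lipschitz, \eqref{close} gives
\[
\big|\E\Psi(u^\eps_T(a,\xi+h))-\E\Psi(u^\eps_T(b,\xi))\big|\le2\delta+C_{\Psi,T}\,\eps^{1-\gamma}.
\]
The Girsanov bound \eqref{girsanov} gives
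\[
\big|\E\Psi(u^\eps_T(a,\xi+h))-\E\Psi(u^\eps_T(a,\xi))\big|\le2\ell .
\]
We add these inequalities and let $\eps\to0$. Proposition \ref{uniform}(ii), applied at $a$ and at $b$, yields \eqref{goal}.
\end{proof}

\begin{remark}
The shifted noise $\xi+h$ is inserted only into the classical solution map $u^\eps$, which is defined for every distribution. By \eqref{shift}, the result is estimated with the model of the unshifted noise. This is why no action of shifts on models is required. The event $A_\eps$ need not be adapted either, because $h$ is cut off according to its own size.
\end{remark}

\section{Two dimensional case}

Let $d=2$ and $\eta\in(-1,0)$. Fix $0<\kappa<\min\{|\eta|/2,(1+\eta)/3\}$ and put $\gamma=2\kappa$. For $\eps>0$ let
\[
X^\eps=I\xi_\eps,\qquad Y^\eps=X^\eps\otimes X^\eps-\E[X^\eps\otimes X^\eps].
\]
The subtracted term does not depend on the space variable. As recalled in the Appendix, $(X^\eps,Y^\eps)$ converges in probability to a limit $(X^0,Y^0)$ in $C([0,t];\cC^{-\kappa})$, for every $t$. For $\eps\ge0$ consider
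\begin{equation}\label{DD}
V=f-\tfrac12I\dv\big(Y^\eps+X^\eps\otimes V+V\otimes X^\eps+V\otimes V\big).
\end{equation}
For $\eps>0$ this is \eqref{mild} for $u=X^\eps+V$. For $\eps=0$ and $f=Sa$, the maximal solution defines the Da Prato-Debussche solution $u(a)=X^0+V$ of \eqref{NS}. Using the stationary stochastic convolution instead of $X^0$ gives the same $u$, since the difference solves the heat equation and can be absorbed into $V$. We define $\zeta_a$ and $P_t$ as before.

\begin{theorem}\label{2d}
Let $d=2$ and $\eta\in(-1,0)$.

(i) The conclusions of Theorem \ref{main} hold.

(ii) In the mean zero setting of \cite{DD02}, where $P$ annihilates constants, $\Prob(\zeta_a=\infty)=1$ for every $a\in\cC^\eta$.
\end{theorem}

\begin{proof}
(i) It suffices to prove Proposition \ref{uniform} in this setting. For $T\le1$, we solve \eqref{DD} in the subspace of $\cX_T$ with norm
\[
|V|_T=\|V\|_{\cX_T}+\sup_{0<t\le T}t^{(\gamma-\eta)/2}[V_t]_\gamma,
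\]
where $[V_t]_\gamma$ is the spatial H\"older seminorm. Then $|f|_T\le\|f\|_\cE$. Let
\[
K_\eps=\sup_{t\le1}\big(\|X^\eps_t\|_{-\kappa}+\|Y^\eps_t\|_{-\kappa}\big).
\]
Since $\kappa<\gamma<|\eta|$, the product estimate in the Appendix and the trivial $L^\infty$ bound give
\[
\|X^\eps_t\otimes V_t\|_{-\kappa}\lesssim t^\eta K_\eps|V|_T,\qquad\|V_t\otimes W_t\|_{-\kappa}\lesssim t^\eta|V|_T|W|_T .
\]
Since $\eta>-1$ and $\kappa+\gamma<1$, the bounds \eqref{heat} give
\[
|I\dv F|_T\lesssim T^{(1+\eta-\kappa)/2}\sup_{0<t\le T}t^{-\eta}\|F_t\|_{-\kappa},
\]
and the power of $T$ is positive.

Choose $R$ such that $A_\eps=\{K_\eps<R\}$ has probability at least $1-\delta$ for all small $\eps\geq0$. Let $\|f\|_\cE<r$, and let $T$ be small in terms of $r$ and $R$. On $A_\eps$, the right side of \eqref{DD} maps the ball of radius $2r$ into the ball of radius $\frac32r$, and its derivative in $V$ has norm at most $\frac12$. The fixed point is therefore $C^1$ in $f$, with derivative of norm at most $2$. This gives Proposition \ref{uniform}(i). The fixed point is also Lipschitz in $(X^\eps,Y^\eps)$. Hence $u_T^\eps(a,\xi)\to u_T(a)$ in probability on $A_0$, which gives Proposition \ref{uniform}(ii).

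(ii) Here we follow \cite[Section 4]{ZZ17}. Let $\mu$ be the Gaussian invariant measure of the linear equation. By the main result of \cite{DD02}, $\Prob(\zeta_a=\infty)=1$ for $\mu$-almost every $a$. The Cameron-Martin space of $\mu$ contains all trigonometric polynomials in $PU$, so the support of $\mu$ is $PU$. For $t>0$ the function
\[
a\mapsto\Prob(\zeta_a>t)=P_t1_U(a)
\]
is continuous by (i), and so it equals one on all of $PU$. Since $\zeta_a=\zeta_{Pa}$, it equals one on $U$. It remains to let $t\to\infty$.
\end{proof}

For a proof of global existence in two dimensions which does not use the invariant measure, see Hairer and Rosati \cite{HR24}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent{\bf Besov estimates} (see \cite{BCD11,GIP15}). The projection $P$ is bounded for every norm $\|\cdot\|_\beta$. One has $\|\dv F\|_{\beta-1}\lesssim\|F\|_\beta$ and $\|g\|_0\lesssim\|g\|_{L^\infty}$. For $0<\kappa<\gamma$ one has the product estimate $\|fg\|_{-\kappa}\lesssim\|f\|_{-\kappa}\|g\|_\gamma$. For $0<t\le1$,
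\begin{equation}\label{heat}
\begin{aligned}
\|e^{t\Delta}g\|_{\beta'}&\lesssim t^{(\beta-\beta')/2}\|g\|_\beta&&(\beta\le\beta'),\\
\|e^{t\Delta}g\|_{L^\infty}&\lesssim t^{\beta/2}\|g\|_\beta&&(\beta<0),\\
\|(e^{t\Delta}-1)g\|_{L^\infty}&\lesssim t^{\beta/2}\|g\|_\beta&&(0<\beta<2).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Girsanov bound.} Let $h$ be progressively measurable, vanish outside $[0,1]\times\T^d$, and satisfy $\|h\|_{L^2}\le\ell\le1$ for a constant $\ell$. Then for every measurable $F$ with $|F|\le1$,
\begin{equation}\label{girsanov}
|\E F(\xi+h)-\E F(\xi)|\le2\ell .
\end{equation}
To see this, write $\xi=\partial_tW$ with $W$ a cylindrical Wiener process, and put
\[
G=\exp\Big(-\int_0^1\langle h_s,dW_s\rangle-\tfrac12\|h\|_{L^2}^2\Big).
\]
Girsanov's theorem \cite[Theorem 10.14]{DZ92} gives $\E G=1$ and $\E F(\xi)=\E[G\,F(\xi+h)]$. The same theorem for $2h$ gives $\E[G^2\exp(-\|h\|_{L^2}^2)]=1$, so $\E G^2\le e^{\ell^2}$. The left side of \eqref{girsanov} is therefore at most $\E|G-1|\le(e^{\ell^2}-1)^{1/2}\le2\ell$.

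\medskip
\noindent{\bf Wick square for $d=2$.} We recall the usual argument (compare \cite{DD02}). Write $\langle k\rangle=1+|k|$. The Fourier coefficients $\hat X^\eps(k)$ and $\hat X^\eps(k')$ are centred Gaussian processes, independent unless $k'=\pm k$. Convolution with $\rho_\eps$ is uniformly bounded on $L^2$ and converges strongly to the identity. Hence $\hat X^\eps_t(k)$ converges in $L^2(\Prob)$, and on bounded time intervals, uniformly in $\eps$,
\[
\E|\hat X^\eps_t(k)-\hat X^\eps_s(k)|^2\lesssim|t-s|\wedge\langle k\rangle^{-2}.
\]
Both $X^\eps$ and $Y^\eps$ vanish at time zero. For small $\sigma>0$, Wick's formula gives
\[
\E|\hat Y^\eps_t(k)-\hat Y^\eps_s(k)|^2\lesssim|t-s|^\sigma\sum_{l\in\mathbb Z^2}\langle l\rangle^{-2+2\sigma}\langle k-l\rangle^{-2}\lesssim|t-s|^\sigma\langle k\rangle^{-2+3\sigma}.
\]
By dominated convergence, each $\hat Y^\eps_t(k)$ also converges in $L^2(\Prob)$. Take $2\sigma<\kappa$. Spatial stationarity, Gaussian hypercontractivity, Besov embedding and Kolmogorov's criterion bound $(X^\eps,Y^\eps)$ in probability in a space of H\"older paths with values in $\cC^{-2\sigma}$. This gives tightness in $C([0,t];\cC^{-\kappa})$. Together with the convergence of the Fourier coefficients, it gives convergence in probability in that space.

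\end{document}
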